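\documentclass[11pt,a4paper]{article}

\usepackage{amssymb,amsmath,amsthm}
\usepackage[margin=1in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{observation}[theorem]{Observation}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\tu}{\tilde u}

\begin{document}

\title{The Great Fish War without Symmetry:\\ Existence of Stationary Equilibria}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We consider several players who repeatedly harvest a common resource that regrows deterministically. This is the classic ``fish war'' of Levhari and Mirman (1980). Sundaram (1989) showed that the game has a pure stationary equilibrium when the players are identical. For players who differ, existence was known only for special functional forms.

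We prove that a non-trivial pure stationary equilibrium exists for any number of players, each with her own concave utility and her own discount factor, in two regimes. In the first, as in the original fish war, utilities are unbounded below and small stocks grow quickly. In the second, which includes exhaustible resources, utilities are finite at zero and the net marginal growth rate is below the sum of the discount rates. We then show that individual quotas can destroy all pure stationary equilibria.
\end{abstract}

\section{Introduction}

This paper is about a dynamic game among $n$ players who harvest the same resource. In each period the players observe the stock $x$ and simultaneously choose catches $c_1,\dots,c_n$. The \emph{leftover} $y=x-\sum_i c_i$ grows into the next period's stock $f(y)$. Player $i$ gets a concave utility $u_i(c_i)$ from her catch, and discounts the future by a factor $\delta_i$.

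The model is due to Levhari and Mirman \cite{LM80}, who used it to describe two countries fishing in the same waters. It has since become a standard dynamic model of the tragedy of the commons. Its standard solution concept is the pure \emph{stationary} (Markov perfect) equilibrium, in which catches depend only on the current stock. Levhari and Mirman found such an equilibrium in closed form for $u_i(c)=\ln c$ and $f(y)=y^\alpha$.

If excessive claims are rationed, the game may have a trivial equilibrium in which everybody claims everything. The interesting equilibria are those in which the catches are jointly feasible at every stock. Sundaram \cite{Sun89} proved that these exist for general utility and growth functions, provided that the players have the \emph{same} utility and the \emph{same} discount factor. To our knowledge, every later general existence theorem for this game either keeps the symmetry or assumes a kind of noise that rules out deterministic growth (see the surveys \cite{Amir01,JN18b}). This leaves a basic question: {\em Does the fish war have a pure stationary equilibrium when the players are not identical?}

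Our main result gives a positive answer in two regimes, with no relation assumed between the preferences of different players. Let $\rho_i=(1-\delta_i)/\delta_i$ be the discount rate of player $i$, and let $\rho=\sum_i\rho_i$.

\begin{theorem}\label{thm:intro}
Consider any number of players with differentiable, increasing and concave utilities and arbitrary discount factors, and any continuous increasing growth function with $f(0)=0$. A non-trivial pure stationary equilibrium exists in each of the following cases:
\begin{itemize}
\item[(A)] Every $u_i(0)$ is $-\infty$, and near $0$ the slope of $f$ is at least some constant larger than $n+\rho$.
\item[(B)] Every $u_i(0)$ is finite, and the slope of $f$ is everywhere smaller than $1+\rho$.
\end{itemize}
\end{theorem}

Case (A) is the setting of Levhari and Mirman without its functional forms. Its condition on $f$ follows from the usual assumption $f'(0+)=\infty$, and it allows, for example, any mix of players with constant relative risk aversion at least $1$. Case (B) contains the exhaustible resource $f(y)=y$, and it contains every Lipschitz growth function once the players are numerous or impatient enough. Neither case requires $f$ to be concave.

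The difficulty is that the value of the leftover to a player need not be concave, because it reflects the future behavior of her opponents. Best responses therefore jump. If different players jump at different places, even the game of a single period may have no pure equilibrium.

We build on an idea of Babaioff, Blumrosen and Nisan \cite{BBN17}, who met such jumps in a static game between two sellers of complements. They alternate a best response with a step that keeps the total price and splits it equally. After the split, both sellers want the same new total, and this total is monotone in the old one. The process therefore converges to an equilibrium.

For our players an equal split does not produce agreement. We show that a suitable \emph{unequal} split does. Consider two players with $u_i(c)=c$, $\delta_1=4/5$ and $\delta_2=1/5$, and let $f(y)=3y/(1+2y)$. If tomorrow's stock is to be consumed in equal shares, then the patient player wants to save today and the impatient player does not. If it is to be consumed in the ratio $1:4$, then leaving $y$ is worth $\frac{4}{25}f(y)-y$ to both. The split of tomorrow's catch has removed today's asymmetry.

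In general, this must be done at all stocks simultaneously, and tomorrow's split must itself be an equilibrium. We call a rule of splitting with these properties a \emph{ladder}. Given a ladder, the dynamics of \cite{BBN17}, with the ladder in place of the equal split, converges at every stock, and its limits form a stationary equilibrium. To construct a ladder we reverse the usual fixed-point argument. We start from a monotone law of motion, and find for each player separately the share that makes this law optimal for her. We then adjust the law until the shares add up to the available stock.

Our second result shows that the freedom to split unequally is essential. In a common variant of the model, each player may catch at most a $1/n$ fraction of the stock. A symmetric equilibrium survives such quotas, but without symmetry the answer to our question becomes negative.

\begin{theorem}
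There is a two-player instance of case (B) that has no pure stationary equilibrium when each player may catch at most half of the stock.
\end{theorem}

Theorem \ref{thm:intro} does not cover utilities that are finite at zero together with fast growth. There our construction may ask a player for a negative catch. When $f'(0+)=\infty$, adding $\epsilon\ln c$ to every utility leads to case (A) for each $\epsilon>0$, but we cannot pass to $\epsilon=0$.

\vspace{0.1in}
\noindent{\bf Open Problem:} {\em Without quotas, does a pure stationary equilibrium exist for every growth function when the utilities are finite at zero?}
\vspace{0.1in}

\noindent\textbf{More related work.}
The closest result is Sundaram's \cite{Sun89}. His proof already works with a monotone leftover and an equal split of the catch, and similar arguments for symmetric Cournot markets go back to \cite{McM64,RS76}. His theorem was extended to random growth, still for identical players, in \cite{MS91,DS92,JN18a}.

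Amir \cite{Amir96} allows asymmetric players with capacity constraints, under a convexity assumption on the transition probabilities that excludes deterministic growth. Further results for special random transitions appear in \cite{JN15}. Mitra and Sorger \cite{MS15} construct equilibria in linear strategies for heterogeneous players in a cake-eating game. Existence theorems for general stochastic games with a continuum of states, such as \cite{HS17}, need noise. Deterministic games with a continuum of states can fail to have a stationary equilibrium \cite{Levy13}.

Several ingredients of our construction have classical sources. Recovering the action of each player from the aggregate is the idea of Selten's backward reply \cite{Sel70}. That a monotone rule with the right local incentives is globally optimal is familiar from mechanism design \cite{Mye81}. Our adjustment of the law of motion imitates the price player of Arrow and Debreu \cite{AD54}. Krusell and Smith \cite{KS03} showed, in a related savings problem, how much freedom discontinuous stationary strategies provide.

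\vspace{2mm}

Section \ref{sec:model} presents the model. Section \ref{sec:existence} defines ladders and derives an equilibrium from a ladder, and Section \ref{sec:ladder} constructs one. Section \ref{sec:quotas} treats quotas.

\section{Model and Preliminaries}\label{sec:model}

There are $n\ge2$ players, and the stock is normalized to lie in $[0,1]$. The growth function $f:[0,1]\to[0,1]$ is continuous and strictly increasing, with $f(0)=0$. Each utility $u_i$ is concave and continuously differentiable on $(0,1]$, with $u_i'>0$. We put $u_i(0)=\lim_{c\downarrow0}u_i(c)\in[-\infty,\infty)$, and for convenience we extend $u_i$ beyond $1$ with constant slope $u_i'(1)$. The discount factors satisfy $0<\delta_i<1$. Formally, our two cases are:
\begin{itemize}
\item[(A)] $u_i(0)=-\infty$ for all $i$, and there are $\bar x\in(0,1]$ and $\Lambda>n+\rho$ such that $f(b)-f(a)\ge\Lambda(b-a)$ whenever $0\le a<b\le\bar x$.
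\item[(B)] $u_i(0)>-\infty$ for all $i$, and $f(b)-f(a)<(1+\rho)(b-a)$ whenever $0\le a<b\le1$.
\end{itemize}

\noindent\textbf{Strategies and Equilibria:}
A \emph{stationary profile} consists of functions $c_i:[0,1]\to[0,1]$ with $\sum_ic_i(x)\le x$. Its leftover is $y(x)=x-\sum_ic_i(x)$. The \emph{residual} of player $i$ is what the others do not take, $r_i(x)=c_i(x)+y(x)$. Note that
\begin{equation}\label{eq:accounting}
x=\sum_i r_i(x)-(n-1)y(x).
\end{equation}
Given the strategies of the others, choosing a catch is the same as choosing the leftover. A \emph{play} of player $i$ from $x_0$ is thus a sequence $y_t\in[0,r_i(x_t)]$ with $x_{t+1}=f(y_t)$. Its payoff is
\[
\sum_{t\ge0}\delta_i^t\,u_i\big(r_i(x_t)-y_t\big)\in[-\infty,\infty).
\]
The profile is a \emph{pure stationary equilibrium} if, for every $i$ and every $x_0$, the play $y_t=y(x_t)$ has the highest payoff among all plays. It is \emph{non-trivial} if at every positive stock each player has a positive catch and a finite payoff.\footnote{One may also let a player claim more than her residual, in which case the stock is exhausted and rationed. In case (A) this gives her $-\infty$, so our equilibrium remains one under every rationing rule. In case (B) it remains one under every rule that gives her at most her residual.}

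\subsection{Basic Equilibrium Properties}

In case (A) a non-trivial equilibrium never exhausts the stock, since payoffs are finite. Under the usual assumptions at zero, the same holds in case (B).

\begin{observation}
Suppose that every $u_i(0)$ is finite, every $u_i'(0+)$ is infinite, and $f(y)\ge\epsilon y$ near $0$ for some $\epsilon>0$. Then every non-trivial equilibrium has $y(x)>0$ for all $x>0$.
\end{observation}
\begin{proof}
Suppose $y(x)=0$. By \eqref{eq:accounting}, some player $i$ has $r_i(f(y))\ge\epsilon y/n$ for arbitrarily small $y>0$. Leaving such a $y$ at $x$ costs her $O(y)$, as $c_i(x)>0$. It gains her at least $\delta_i(u_i(\epsilon y/n)-u_i(0))$, which is larger when $y$ is small.
\end{proof}

We will recognize equilibria by the following standard criterion.

\begin{lemma}\label{lem:verify}
Fix a stationary profile and functions $V_i:[0,1]\to[-\infty,\infty)$ that are bounded above. Suppose that for all $i$ and $x$,
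\begin{equation}\label{eq:bellman}
V_i(x)=\max_{0\le y\le r_i(x)}\big\{u_i(r_i(x)-y)+\delta_iV_i(f(y))\big\},
\end{equation}
with the maximum attained at $y(x)$. Suppose also that every play of player $i$ with a finite payoff satisfies
\begin{equation}\label{eq:tail}
\limsup_{t\to\infty}\delta_i^tV_i(x_t)\ge0.
\end{equation}
Then the profile is an equilibrium, and its payoffs are the $V_i$.
\end{lemma}
\begin{proof}
By \eqref{eq:bellman}, along any play $V_i(x_0)$ is at least the payoff of the first $t$ periods plus $\delta_i^tV_i(x_t)$. By \eqref{eq:tail}, no play earns more than $V_i(x_0)$. Along the prescribed play the inequality is an equality. Since $V_i$ is bounded above, this play earns at least $V_i(x_0)$.
\end{proof}

\section{Existence of Non-Trivial Equilibria}\label{sec:existence}

The following is the formal version of Theorem \ref{thm:intro}.

\begin{theorem}\label{thm:main}
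In each of the cases (A) and (B) there is a non-trivial pure stationary equilibrium. In this equilibrium the leftover and the payoffs of all players are non-decreasing in the stock.
\end{theorem}

The theorem follows from Proposition \ref{prop:dynamics}, which turns a ladder into an equilibrium, and Proposition \ref{prop:ladder}, which provides a ladder.

\subsection{Ladders}

A ladder has a \emph{rung} for each $z\in[0,1]$. On rung $z$, player $i$ gets a residual $R_i(z)$ and is promised a payoff $\Gamma_i(z)$. Suppose the players believe that leaving $y$ today puts them on rung $y$ tomorrow. We require that they all want the same leftover $T(z)$. We also need the belief to be correct for the leftovers that are chosen, and never too pessimistic for the others. We formalize this second requirement first.

A \emph{monotone curve} is a set $G=\{(\zeta(t),t-\zeta(t)):0\le t\le2\}\subseteq[0,1]^2$ in which both coordinates are non-decreasing in $t$. It joins $(0,0)$ to $(1,1)$. The parametrization is $1$-Lipschitz in each coordinate, so every sequence of monotone curves has a uniformly convergent subsequence. We write
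\[
T(z)=\max\{y:(z,y)\in G\}.
\]
This function is non-decreasing and right-continuous.

Let $R$ be a continuous function on $[0,1]$, which will always be the sum of the residuals. In view of \eqref{eq:accounting}, the stock needed for rung $z$ and leftover $y$ is
\[
X(z,y)=R(z)-(n-1)y.
\]
Given a number $s$, we call $z$ \emph{tight} if $X(z,T(z))=f(z)+s$. We say that $(G,R)$ is \emph{$s$-balanced} if
\begin{equation}\label{eq:budget}
X(z,y)\ge f(z)+s\qquad\text{for all }(z,y)\in G,
\end{equation}
and $T(z)$ is tight for every $z<1$. The offset $s$ is needed only for approximations.

\begin{observation}\label{obs:tight}
Assume \eqref{eq:budget}. Then $z$ is tight if and only if \eqref{eq:budget} is an equality at some $(z,y)\in G$, and the set of tight points is closed. If for every $z\in(0,1)$ there is a tight $y$ with $(z,y)\in G$, then $(G,R)$ is $s$-balanced.
\end{observation}
\begin{proof}
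The first claim holds because $X$ decreases in $y$, and the second follows as $G$ is compact. For the third, fix $z<1$, take $z_m>z$ decreasing to $z$, and take tight $y_m$ with $(z_m,y_m)\in G$. Then $T(z)\le y_m\le T(z_m)$, so $y_m\to T(z)$.
\end{proof}

\begin{definition}
A \emph{ladder} consists of a monotone curve $G$ and functions $R_i,\Gamma_i$ on $[0,1]$ such that, for every player $i$:
\begin{itemize}
\item[(L1)] $R_i$ is continuous and strictly increasing, with $R_i(0)=0$ and $R_i(1)>1$. The function $\Gamma_i$ is non-decreasing, it is finite on $(0,1]$, and $\Gamma_i(0)=u_i(0)/(1-\delta_i)$.
\item[(L2)] For every $z\in(0,1)$ we have $T(z)<R_i(z)$ and
\[
\Gamma_i(z)=\max_{0\le y\le\min\{1,R_i(z)\}}\big\{u_i(R_i(z)-y)+\delta_i\Gamma_i(y)\big\},
\]
with the maximum attained at $y=T(z)$.
\item[(L3)] With $R=\sum_jR_j$, the pair $(G,R)$ is $0$-balanced.
\item[(L4)] In case (A), there is $\gamma>0$ such that $(1-\delta_i)\Gamma_i(z)\ge u_i(\gamma z)$ for all $z$.
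\end{itemize}
\end{definition}

\subsection{Symmetrized Dynamics on a Ladder}

Fix a ladder and a stock $x>0$. We adapt the symmetrized best response dynamics of \cite{BBN17}. It starts with a total catch of zero, that is, with the leftover $y^0=x$. In step $m$ we keep the total catch and split it so that all residuals are on one rung $z^m$. Then one player best responds, valuing the leftover by $\delta_i\Gamma_i$. By (L2) it does not matter which player this is:
\[
z^m=R^{-1}\big(x+(n-1)y^m\big),\qquad y^{m+1}=T(z^m).
\]
The dynamics is artificial, and its intermediate splits may involve negative catches. Only its limit is played.

\begin{proposition}\label{prop:dynamics}
Assume (A) or (B). For every ladder and every $x\in(0,1]$, the dynamics converges monotonically to a pair $(z(x),y(x))$. Put $z(0)=y(0)=0$. Then the catches $c_i(x)=R_i(z(x))-y(x)$ form a non-trivial pure stationary equilibrium with payoffs $V_i(x)=\Gamma_i(z(x))$. The functions $z(\cdot)$ and $y(\cdot)$ are non-decreasing.
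\end{proposition}
\begin{proof}
For $y\in[0,x]$, the number $x+(n-1)y$ lies in $[x,nx]\subseteq(0,R(1))$. Hence $z=R^{-1}(x+(n-1)y)$ lies in $(0,1)$, and $T(z)<R(z)/n\le x$ by (L2). So one step of the dynamics maps $[0,x]$ into $[0,x)$, and this map is non-decreasing and right-continuous. The sequence $y^m$ therefore decreases to the largest fixed point $y(x)$ of the map, and $z^m$ decreases to a rung $z(x)\in(0,1)$ with
\[
y(x)=T(z(x)),\qquad X(z(x),y(x))=x.
\]
By induction $y^m$ and $z^m$ are non-decreasing in $x$, and so are their limits. The catches are positive by (L2), and they sum to $x-y(x)$. We thus have a stationary profile, with residuals $r_i(x)=R_i(z(x))$.

We next compare the true consequence of leaving $y$ with the belief of the players. We claim that
\begin{equation}\label{eq:belief}
z(f(y))\le y\quad\text{for all }y\in[0,1],\qquad\text{with equality if $y<1$ is tight.}
\end{equation}
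This is clear for $y=0$. Let $y>0$ and $x=f(y)$. By (L3), $f(z(x))\le X(z(x),y(x))=f(y)$, which gives the inequality. If $y<1$ is tight, then $R(y)=x+(n-1)T(y)$, and $T(y)<x$ because $R(y)>nT(y)$. So $T(y)$ is a fixed point of the dynamics at $x$, and its rung is $y$. As $y(x)$ is the largest fixed point, $z(x)\ge y$.

By \eqref{eq:belief}, $V_i(f(y))\le\Gamma_i(y)$ for every $y$. Equality holds at $y=y(x)$, which is smaller than $1$ and is tight by (L3). Together with (L2) this gives \eqref{eq:bellman} for $x>0$. At $x=0$ it follows from the value of $\Gamma_i(0)$.

It remains to check \eqref{eq:tail}. In case (B) it holds because $V_i$ is bounded. In case (A) it follows from (L4), as we show in Appendix \ref{app:tail}. Lemma \ref{lem:verify} now applies, and the payoffs at positive stocks are finite by (L1).
\end{proof}

\section{The Construction of a Ladder}\label{sec:ladder}

This section is devoted to the following statement.

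\begin{proposition}\label{prop:ladder}
In each of the cases (A) and (B) a ladder exists.
\end{proposition}

We first build approximate ladders, in which negative catches are allowed and the bottom rung gives every player a small catch $\eta$. This step uses neither (A) nor (B). The two assumptions enter only when we let $\eta$ tend to $0$.

\subsection{Approximate Ladders}

Fix $0<\theta\le\eta<1$. Let $\tu_i:\mathbb R\to\mathbb R$ agree with $u_i$ on $[\theta,\infty)$ and have constant slope $u_i'(\theta)$ below $\theta$. It is a concave and continuously differentiable bijection, with $u_i'(1)\le\tu_i'\le u_i'(\theta)$, and $\tu_i\ge u_i$ on $[0,\infty)$.

Let $\mathcal A$ be the set of tuples $\Gamma=(\Gamma_1,\dots,\Gamma_n)$ of functions on $[0,1]$ such that $\Gamma_i(0)=u_i(\eta)/(1-\delta_i)$ and all difference quotients of $\Gamma_i$ lie in $[u_i'(1)/\delta_i,\,u_i'(\theta)/\delta_i]$. For $\Gamma\in\mathcal A$ define
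\[
q_i(z,y)=\tu_i^{-1}\big(\Gamma_i(z)-\delta_i\Gamma_i(y)\big),\qquad
\kappa_i(z)=q_i(z,z),\qquad
R_i(z)=\min_{0\le y\le1}\{y+q_i(z,y)\},
\]
and $R=\sum_iR_i$. Here $q_i(z,y)$ is the catch that keeps the promise of rung $z$ when the next rung is $y$. The catch $\kappa_i(z)$ keeps that promise if repeated forever, and $R_i(z)$ is the smallest residual that keeps it. The functions $\kappa_i$ and $R_i$ are non-decreasing and Lipschitz, and $\kappa_i(0)=\eta$. Moreover,
\begin{equation}\label{eq:Rlip}
|R_i(z)-R_i(z')|\le|\Gamma_i(z)-\Gamma_i(z')|/u_i'(1).
\end{equation}

The monotonicity lemma of \cite{BBN17} says that the total after a best response moves monotonically. We need the same single-crossing property in the converse direction: every monotone law of motion is a best response for suitable promises. It is convenient to describe the law by its inverse $P$, so that $P(y)$ is the rung on which $y$ is left.

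\begin{lemma}\label{lem:mono}
\textbf{(Monotonicity Lemma.)} Let $P$ be an increasing bijection of $[0,1]$, and let $\Gamma\in\mathcal A$ satisfy $\delta_i\Gamma_i'(y)=\tu_i'\big(q_i(P(y),y)\big)$ for all $y$. Then the minimum defining $R_i(z)$ is attained at $y=P^{-1}(z)$.
\end{lemma}
\begin{proof}
The derivative of $y+q_i(z,y)$ with respect to $y$ is
\[
1-\frac{\delta_i\Gamma_i'(y)}{\tu_i'(q_i(z,y))}=1-\frac{\tu_i'(q_i(P(y),y))}{\tu_i'(q_i(z,y))}.
\]
The function $q_i$ increases in its first argument, and $\tu_i'$ is non-increasing. So the derivative is at most $0$ when $P(y)\le z$ and at least $0$ when $P(y)\ge z$.
\end{proof}

Given $P$, the equation in the lemma involves only player $i$. This is why the players need not resemble each other. It remains to choose $P$ so that their demands are compatible with the stock.

\begin{proposition}\label{prop:approx}
There are $\Gamma\in\mathcal A$, a monotone curve $G$ and a number $s\le n\eta$ such that $(G,R)$ is $s$-balanced and
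\begin{equation}\label{eq:agree}
R_i(z)=y+q_i(z,y)\qquad\text{for all $i$ and all }(z,y)\in G.
\end{equation}
\end{proposition}
\begin{proof}
There are positive constants $C,L,g$ such that, for every $\Gamma\in\mathcal A$, we have $|X(z,y)-f(z)|\le C$ on $[0,1]^2$, the function $R$ is $L$-Lipschitz, and $\kappa_1(1)\ge\eta+g$. For the last one we may take $g=\rho_1u_1'(1)/u_1'(\theta)$.

\medskip\noindent\underline{Step 1: A fixed point.}
For an integer $m\ge1$, let $\mathcal P_m$ be the set of functions $P$ on $[0,1]$ with $P(0)=0$, $P(1)=1$ and all difference quotients in $[e^{-2mC},e^{2mC}]$. The set $\mathcal A\times\mathcal P_m$ is non-empty, convex and compact in the uniform norm. For $(\Gamma,P)$ in this set, define the slack
\[
S(z)=R(z)-(n-1)P^{-1}(z)-f(z),
\]
and map $(\Gamma,P)$ to $(\hat\Gamma,\hat P)$, where
\[
\hat\Gamma_i(y)=\Gamma_i(0)+\frac1{\delta_i}\int_0^y\tu_i'\big(q_i(P(t),t)\big)\,dt,
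\qquad
\hat P(y)=\frac{\int_0^ye^{-mS(t)}\,dt}{\int_0^1e^{-mS(t)}\,dt}.
\]
Inversion is continuous on $\mathcal P_m$, so this is a continuous map of $\mathcal A\times\mathcal P_m$ into itself. By Schauder's theorem it has a fixed point $(\Gamma^m,P_m)$. Let $S_m$ be its slack. By Lemma \ref{lem:mono}, $\Gamma^m$ satisfies \eqref{eq:agree} on the monotone curve $G_m=\{(P_m(y),y):0\le y\le1\}$.

\medskip\noindent\underline{Step 2: Most rungs lead to an almost minimal slack.}
Applying \eqref{eq:agree} at $(0,0)$ and $(1,1)$ gives
\[
S_m(0)=n\eta,\qquad S_m(1)=1+\sum_i\kappa_i(1)-f(1)\ge n\eta+g.
\]
Let $s_m\le n\eta$ be the minimum of $S_m$, attained at $z^*$. Since $P_m^{-1}$ and $f$ are increasing, $S_m(z)\le s_m+L(z-z^*)$ for all $z\ge z^*$. Taking $z=1$ shows that $1-z^*\ge g/L$.

Let $m$ be so large that $\epsilon=m^{-1/2}\le g$. Then $S_m\le s_m+\epsilon$ on an interval of length $\epsilon/L$. Consequently $P_m'(y)\le(L/\epsilon)e^{-m\epsilon}$ wherever $S_m(y)>s_m+2\epsilon$. Call a rung $z$ \emph{bad} if $S_m(P_m^{-1}(z))>s_m+2\epsilon$. The bad rungs have measure at most $L\sqrt m\,e^{-\sqrt m}$, which tends to $0$.

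\medskip\noindent\underline{Step 3: The limit.}
Pass to a subsequence along which $\Gamma^m\to\Gamma$ and $G_m\to G$ uniformly and $s_m\to s$. The functions $q_i$ and $R_i$ converge uniformly as well, so \eqref{eq:agree} and \eqref{eq:budget} hold in the limit.

Given $z$, choose rungs $z_m\to z$ that are not bad, and let $y_m=P_m^{-1}(z_m)$ and $y_m'=P_m^{-1}(y_m)$. Any limit point $(y,y')$ of these pairs has $(z,y)\in G$, $(y,y')\in G$ and $X(y,y')=f(y)+s$. By Observation \ref{obs:tight}, $y$ is tight and $(G,R)$ is $s$-balanced.
\end{proof}

\subsection{Where the Stock Grows}

We call the objects of Proposition \ref{prop:approx} an \emph{approximate ladder}. To control it independently of $\theta$, we look at the rungs from which the players climb. Define
\[
U=\{z:T(z)>z\},\qquad K(z)=z+\sum_i\kappa_i(z),\qquad\omega(z)=f(z)+(n+\rho)z,
\]
and let $d(z)$ be the measure of $[0,z]\setminus U$. The quantity $K(z)$ is the stock needed to keep the promises of rung $z$ by staying there forever. Since $R_i(z)\le z+\kappa_i(z)$,
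\begin{equation}\label{eq:RK}
R(z)\le K(z)+(n-1)z,\qquad\text{with equality if }(z,z)\in G.
\end{equation}

\begin{lemma}\label{lem:growth}
Every approximate ladder has the following properties.
\begin{enumerate}
\item Almost everywhere, $\kappa_i'\ge\rho_i$ on $U$ and $\kappa_i'\le\rho_i$ outside $U$.
\item Every connected component of $U$ is an interval with endpoints $a<b$, and
\[
(1+\rho)(b-a)\le K(b)-K(a)\le f(b)-f(a).
\]
\item If $z\notin U$ then, summing over the components of $U$ that lie in $[0,z]$,
\[
K(z)\le n\eta+\sum\big(f(b)-f(a)\big)+(1+\rho)d(z).
\]
\item $R(z)\le n\eta+\omega(z)$ on the closure of $[0,1]\setminus U$, and $\kappa_i\le n+2+\rho$ everywhere.
\end{enumerate}
\end{lemma}
\begin{proof}
1. Let $\Gamma_i$ be differentiable at $y\in(0,1)$, and let $(z,y)\in G$. By \eqref{eq:agree}, $y$ attains the minimum defining $R_i(z)$. The first-order condition gives
\begin{equation}\label{eq:foc}
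\delta_i\Gamma_i'(y)=\tu_i'(q_i(z,y)),\qquad\text{and hence}\qquad
\kappa_i'(y)=\rho_i\,\frac{\tu_i'(q_i(z,y))}{\tu_i'(q_i(y,y))}.
\end{equation}
If $T(y)>y$ then $z\le y$, and the ratio is at least $1$. If $T(y)\le y$ then we can choose $z\ge y$, and the ratio is at most $1$.

2. If $z\in U$ then $[z,T(z))\subseteq U$. So a component has endpoints $a<b$, and $b\notin U$. The first inequality follows by integrating part 1. For $z$ in the component we have $z<T(z)\le T(b)\le b$. Letting $z\uparrow b$ shows that $T(b)=b$ and that $b$ is a limit of the tight points $T(z)$. Thus $b$ is tight, and $K(b)=X(b,b)=f(b)+s$ by \eqref{eq:RK}. On the other hand, every $z\in U$ satisfies
\[
K(z)\ge R(z)-(n-1)z\ge X(z,T(z))\ge f(z)+s.
\]
By continuity $K(a)\ge f(a)+s$, and the second inequality follows.

3. Integrate $K'$ from $K(0)=n\eta$, using part 2 on $U$ and part 1 outside $U$.

4. By part 3, $K(z)\le n\eta+f(z)+(1+\rho)z$ for $z\notin U$. Together with \eqref{eq:RK} and continuity, this gives the first claim. As $1\notin U$, it also gives $\kappa_i\le\kappa_i(1)\le K(1)\le n+2+\rho$.
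\end{proof}

The lemma explains our two cases. In case (B), part 2 shows that $U$ is empty. The players never climb, so no catch is below $\eta$. In case (A), a bounded loss of utility never requires a negative catch, and the danger is instead that some payoff tends to $-\infty$ as $\eta\to0$. Here part 3 forces $U$ to fill a constant fraction of every small interval $[0,z]$, up to a vanishing error. Part 1 then bounds the payoff of \emph{every} player from below. Appendix \ref{app:estimates} proves these estimates, and Appendix \ref{app:limit} takes the limit and completes the proof of Proposition \ref{prop:ladder}.

\section{Individual Quotas}\label{sec:quotas}

We now restrict each of two players to catches in $[0,x/2]$, both in the profile and in her deviations. When the future is almost worthless, each player then takes essentially her whole quota. The split can no longer be used to align incentives in the previous period.

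\begin{theorem}\label{thm:quota}
There is a two-player instance of case (B), with equal discount factors and strictly concave utilities satisfying $u_i'(0+)=\infty$, that has no pure stationary equilibrium under quotas.
\end{theorem}

In the instance, player 1 is willing to finance a small leftover alone. Player 2 is willing to top it up to a large one, but not to finance the large one alone. Once she tops it up, player 1 withdraws. The details are in Appendix \ref{app:quota}. By Theorem \ref{thm:main}, the same instance has a non-trivial equilibrium when the quotas are lifted.

\begin{thebibliography}{99}

\bibitem{Amir96} R.~Amir. Continuous stochastic games of capital accumulation with convex transitions. \emph{Games and Economic Behavior}, 15:111--131, 1996.

\bibitem{Amir01} R.~Amir. Stochastic games in economics and related fields: an overview. CORE Discussion Paper 2001/60, 2001.

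\bibitem{AD54} K.~J. Arrow and G.~Debreu. Existence of an equilibrium for a competitive economy. \emph{Econometrica}, 22:265--290, 1954.

\bibitem{BBN17} M.~Babaioff, L.~Blumrosen, and N.~Nisan. Selling complementary goods: dynamics, efficiency and revenue. arXiv:1706.00219, 2017.

\bibitem{DS92} P.~K. Dutta and R.~K. Sundaram. Markovian equilibrium in a class of stochastic games: existence theorems for discounted and undiscounted models. \emph{Economic Theory}, 2:197--214, 1992.

\bibitem{HS17} W.~He and Y.~Sun. Stationary Markov perfect equilibria in discounted stochastic games. \emph{Journal of Economic Theory}, 169:35--61, 2017.

\bibitem{JN15} A.~Ja\'skiewicz and A.~S. Nowak. Stochastic games of resource extraction. \emph{Automatica}, 54:310--316, 2015.

\bibitem{JN18a} A.~Ja\'skiewicz and A.~S. Nowak. On symmetric stochastic games of resource extraction with weakly continuous transitions. \emph{TOP}, 26:239--256, 2018.

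\bibitem{JN18b} A.~Ja\'skiewicz and A.~S. Nowak. Non-zero-sum stochastic games. In \emph{Handbook of Dynamic Game Theory}. Springer, 2018.

\bibitem{KS03} P.~Krusell and A.~A. Smith. Consumption-savings decisions with quasi-geometric discounting. \emph{Econometrica}, 71:365--375, 2003.

\bibitem{LM80} D.~Levhari and L.~J. Mirman. The great fish war: an example using a dynamic Cournot-Nash solution. \emph{Bell Journal of Economics}, 11:322--334, 1980.

\bibitem{Levy13} Y.~Levy. Discounted stochastic games with no stationary Nash equilibrium: two examples. \emph{Econometrica}, 81:1973--2007, 2013. Corrigendum, with A.~McLennan, 83:1237--1252, 2015.

\bibitem{MS91} M.~Majumdar and R.~K. Sundaram. Symmetric stochastic games of resource extraction: the existence of non-randomized stationary equilibrium. In \emph{Stochastic Games and Related Topics}. Kluwer, 1991.

\bibitem{McM64} M.~McManus. Equilibrium, numbers and size in Cournot oligopoly. \emph{Yorkshire Bulletin of Economic and Social Research}, 16:68--75, 1964.

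\bibitem{MS15} T.~Mitra and G.~Sorger. Noncooperative resource exploitation by patient players. \emph{Dynamic Games and Applications}, 5:361--377, 2015.

\bibitem{Mye81} R.~B. Myerson. Optimal auction design. \emph{Mathematics of Operations Research}, 6:58--73, 1981.

\bibitem{RS76} J.~Roberts and H.~Sonnenschein. On the existence of Cournot equilibrium without concave profit functions. \emph{Journal of Economic Theory}, 13:112--117, 1976.

\bibitem{Sel70} R.~Selten. \emph{Preispolitik der Mehrproduktenunternehmung in der statischen Theorie}. Springer, 1970.

\bibitem{Sun89} R.~K. Sundaram. Perfect equilibrium in non-randomized strategies in a class of symmetric dynamic games. \emph{Journal of Economic Theory}, 47:153--177, 1989. Corrigendum, 49:385--387, 1989.

\end{thebibliography}

\appendix

\section{Deviations that Deplete the Stock}\label{app:tail}

\begin{proof}[Proof of \eqref{eq:tail} in case (A) of Proposition \ref{prop:dynamics}]
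Fix a play of player $i$ with a finite payoff, and let $c_t$ be her catches. All the stocks $x_t$ are positive, and $\delta_i^tu_i(c_t)\to0$. Let $z_t=z(x_t)\in(0,1)$, and define $k_t>0$ by $u_i(k_t)=(1-\delta_i)\Gamma_i(z_t)$. By (L4), $k_t\ge\gamma z_t$.

We have $R_i(z_t)\le z_t+k_t$. This is trivial if $R_i(z_t)<z_t$, and otherwise it follows by taking $y=z_t$ in (L2). Also $z_{t+1}\le y_t$ by \eqref{eq:belief}. Hence
\begin{equation}\label{eq:catchbound}
c_t=R_i(z_t)-y_t\le k_t+z_t-z_{t+1}.
\end{equation}

Suppose that \eqref{eq:tail} fails. Then for some $\epsilon>0$ and all large $t$ we have $\delta_i^tu_i(k_t)\le-\epsilon$. In particular $k_t\to0$. For every fixed integer $N\ge0$ and all large $t$,
\[
\delta_i^tu_i(c_t)>-\epsilon\delta_i^N\ge\delta_i^tu_i(k_{t-N}),
\]
so $c_t\ge k_{t-N}$. With $N=0$, \eqref{eq:catchbound} shows that $z_t$ is eventually non-increasing. Now take $N>1/\gamma$, and sum \eqref{eq:catchbound} from a large time $\tau$ onwards:
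\[
z_\tau\ge\sum_{t\ge\tau}(k_{t-N}-k_t)=k_{\tau-N}+\dots+k_{\tau-1}\ge N\gamma z_\tau>z_\tau.
\]
This is a contradiction.
\end{proof}

\section{Uniform Estimates for Approximate Ladders}\label{app:estimates}

Let $M_i=u_i(n+2+\rho)/(1-\delta_i)$. In every approximate ladder $\kappa_i\ge\eta\ge\theta$, so $(1-\delta_i)\Gamma_i=u_i(\kappa_i)$. Thus $\Gamma_i\le M_i$ by Lemma \ref{lem:growth}.

For each $\eta$ we now choose $\theta$. In case (B) let $\theta=\eta$. In case (A) choose $\theta\le\eta$ so small that
\begin{equation}\label{eq:theta}
u_i(\theta)\le\frac{u_i(\eta)}{1-\delta_i}-\delta_iM_i\qquad\text{for all }i.
\end{equation}
Fix an approximate ladder for each $\eta$. Let $I=(0,1]$ in case (A) and $I=[0,1]$ in case (B).

\begin{lemma}\label{lem:estimates}
These approximate ladders satisfy the following.
\begin{itemize}
\item[(i)] $q_i(z,y)\ge\theta$ for all $i$ and all $(z,y)\in G$.
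\item[(ii)] $s\to0$ as $\eta\to0$.
\item[(iii)] In case (A) there is $\gamma>0$ such that $\kappa_i(z)\ge\gamma z-o(1)$ as $\eta\to0$, uniformly in $i$ and $z$. In case (B), $y\le z$ for all $(z,y)\in G$.
\item[(iv)] For every $\epsilon>0$ there is $\alpha>0$ such that $R(\alpha)\le\epsilon$ for all small $\eta$.
\item[(v)] On each compact subset of $I$, the functions $\Gamma_i$ are uniformly bounded and equicontinuous over all small $\eta$.
\end{itemize}
\end{lemma}

\begin{proof}[Proof in case (B)]
By part 2 of Lemma \ref{lem:growth}, $U$ is empty, which is (iii). Hence $q_i(z,y)\ge\kappa_i(z)\ge\eta$ on $G$, which is (i). The point $T(0)=0$ is tight, so $s=R(0)=n\eta$, which gives (ii). Part 4 of the lemma gives (iv). By part 1, $\kappa_i$ is $\rho_i$-Lipschitz. Since $\kappa_i(0)=\eta$ and $u_i$ is uniformly continuous on $[0,1+\rho]$, we get (v).
\end{proof}

\begin{proof}[Proof in case (A)]
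(i) By \eqref{eq:theta}, $\Gamma_i(z)-\delta_i\Gamma_i(y)\ge\Gamma_i(0)-\delta_iM_i\ge u_i(\theta)$. In particular all catches are positive, so by \eqref{eq:agree},
\begin{equation}\label{eq:positive}
y<R_i(z)\le R(z)\quad\text{and}\quad y<X(z,y)\qquad\text{for all }(z,y)\in G.
\end{equation}

\smallskip
(ii) The point $w=T(0)$ is tight, and $w<R_1(0)=\eta$. By \eqref{eq:positive}, $f(w)+s=X(w,T(w))>0$. Hence $-f(\eta)<s\le n\eta$.

\smallskip
(iii) Let $z\le\bar x$ with $z\notin U$. The function $f(t)-\Lambda t$ is non-decreasing on $[0,z]$, so its increments over the components of $U$ in $[0,z]$ sum to at most $f(z)-\Lambda z$. These components have total length $z-d(z)$. Therefore $\sum(f(b)-f(a))\le f(z)-\Lambda d(z)$, and part 3 of Lemma \ref{lem:growth} gives
\[
K(z)\le n\eta+f(z)-(\Lambda-1-\rho)d(z).
\]
On the other hand, \eqref{eq:RK} and \eqref{eq:budget} give $K(z)\ge R(z)-(n-1)z\ge f(z)+s-(n-1)z$. Together,
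\[
d(z)\le\frac{(n-1)z+n\eta-s}{\Lambda-1-\rho}.
\]
This bound extends to every $z\le\bar x$. Indeed, either $d(z)=0$, or $d(z)$ is the supremum of $d(z')$ over $z'\in[0,z]\setminus U$.

Since $\Lambda>n+\rho$, the number $\gamma_0=1-(n-1)/(\Lambda-1-\rho)$ is positive. By (ii) and part 1 of Lemma \ref{lem:growth}, for $z\le\bar x$ we get
\[
\kappa_i(z)\ge\rho_i\big(z-d(z)\big)\ge\rho_i\gamma_0z-o(1).
\]
For general $z$ use $\kappa_i(z)\ge\kappa_i(\bar xz)$. So (iii) holds with $\gamma=\gamma_0\bar x\min_i\rho_i$.

\smallskip
(iv) Choose $\beta\in(0,1)$ with $n\omega(\beta)<\epsilon$, and then $\alpha\in(0,\beta)$ with $\omega(\alpha)<\beta$. Let $\eta$ be so small that $\eta<\alpha$ and $n\eta+\omega(\alpha)<\beta$. We claim that some $z\in[\alpha,\beta]$ is tight or lies outside $U$.

Suppose not. Let $w$ be the largest tight point in $[0,\alpha]$, which exists because $T(0)<\eta$ is tight. There is then no tight point in $(w,\beta]$. The point $T(w)$ is tight, and by \eqref{eq:positive} it satisfies $T(w)<f(w)+s<\beta$. Hence $T(w)\le w$, that is, $w\notin U$.

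Let $a=\sup([0,\alpha]\setminus U)\ge w$. Every $z\in(a,\beta]$ lies in $U$, so $T(z)$ is a tight point above $w$, and thus $T(z)>\beta$. By right-continuity, $T(a)\ge\beta$. But \eqref{eq:positive} and part 4 of Lemma \ref{lem:growth} give $T(a)<R(a)\le n\eta+\omega(\alpha)<\beta$. This contradiction proves the claim.

Take $z$ as in the claim. If $z\notin U$, then $R(z)\le n\eta+\omega(\beta)$. If $z$ is tight, then by \eqref{eq:positive},
\[
R(z)=X(z,T(z))+(n-1)T(z)\le n\big(f(z)+s\big).
\]
In both cases $R(\alpha)\le R(z)\le n(n\eta+\omega(\beta))$, which is at most $\epsilon$ for small $\eta$.

\smallskip
(v) Fix $\epsilon\in(0,1)$ and take $\alpha$ from (iv). Let $y>\epsilon$ and $(z,y)\in G$. For small $\eta$ we have $R(z)>y>R(\alpha)$, so $z>\alpha$. By (iii), for small $\eta$,
\[
\Gamma_i(y)\ge\frac{u_i(\gamma\epsilon/2)}{1-\delta_i},\qquad
u_i(q_i(z,y))=\Gamma_i(z)-\delta_i\Gamma_i(y)\ge\frac{u_i(\gamma\alpha/2)}{1-\delta_i}-\delta_iM_i.
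\]
Thus $\Gamma_i$ is uniformly bounded on $(\epsilon,1]$, and $q_i(z,y)$ is at least a positive constant that does not depend on $\eta$. By (i) and \eqref{eq:foc}, $\Gamma_i'$ is uniformly bounded almost everywhere on $(\epsilon,1]$.
\end{proof}

\section{Proof of Proposition \ref{prop:ladder}}\label{app:limit}

Take a sequence $\eta_k\to0$, and mark the approximate ladders of Appendix \ref{app:estimates} by the index $k$. Items (i)--(v) refer to Lemma \ref{lem:estimates}. By (i) and Lemma \ref{lem:growth} we have $0<R_i^k\le n+3+\rho$. By (v), \eqref{eq:Rlip} and the Arzel\`a--Ascoli theorem, we can pass to a subsequence along which $G_k$ converges uniformly to a monotone curve $G$, while $\Gamma_i^k\to\Gamma_i$ and $R_i^k\to R_i$ uniformly on compact subsets of $I$.

Put $R_i(0)=0$ and $\Gamma_i(0)=u_i(0)/(1-\delta_i)$. In case (B) these values agree with the limits. Each $R_i$ is non-decreasing, and it is continuous, at $0$ because of (iv). Each $\Gamma_i$ is finite and continuous on $I$. It is strictly increasing, since its difference quotients on $I$ are at least $u_i'(1)/\delta_i$.

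\medskip\noindent\underline{Property (L2).}
Let $(z,y)\in G$ with $z>0$, and write it as a limit of points $(z_k,y_k)\in G_k$. By \eqref{eq:agree} and (i),
\begin{equation}\label{eq:prelimit}
\Gamma_i^k(z_k)=u_i\big(R_i^k(z_k)-y_k\big)+\delta_i\Gamma_i^k(y_k).
\end{equation}
We first show that $y\in I$, which needs proof only in case (A). For $\epsilon$ and $\alpha$ as in (iv), the same identity on rung $\alpha$ gives $\Gamma_i^k(\alpha)\le u_i(\epsilon)+\delta_iM_i$ for large $k$. As $\epsilon$ is arbitrary, $y_k\to0$ would imply $\Gamma_i^k(y_k)\to-\infty$. By \eqref{eq:prelimit} we would get $\Gamma_i^k(z_k)\to-\infty$, contradicting (v).

We can therefore take the limit in \eqref{eq:prelimit}, and obtain
\[
\Gamma_i(z)=u_i(R_i(z)-y)+\delta_i\Gamma_i(y).
\]
This implies $R_i(z)>y$. In case (A) the reason is that $\Gamma_i(z)$ is finite. In case (B) we have $y\le z$ by (iii), so $u_i(R_i(z)-y)\ge(1-\delta_i)\Gamma_i(z)>u_i(0)$.

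Now let $y'\in I$ with $y'<R_i(z)$. The definition of $R_i^k$ as a minimum, together with $u_i\le\tu_i$, gives for large $k$
\[
u_i\big(R_i^k(z)-y'\big)+\delta_i\Gamma_i^k(y')\le\Gamma_i^k(z).
\]
This inequality passes to the limit. In case (B) it extends to $y'=R_i(z)$ by continuity, when $R_i(z)\le1$. In case (A) the remaining choices $y'=0$ and $y'=R_i(z)$ yield $-\infty$. Taking $y=T(z)$ proves (L2), in fact for all $z\in(0,1]$.

\medskip\noindent\underline{Property (L1).}
We have just seen that $R_i(z)>T(z)\ge0$ for $z>0$. In particular $R_i(1)>1$. By (L2), $\Gamma_i(z)$ is determined by $R_i(z)$. Since $\Gamma_i$ is strictly increasing, so is $R_i$. The other requirements were noted above.

\medskip\noindent\underline{Property (L3).}
By (ii), the inequality \eqref{eq:budget} with $s=0$ holds in the limit at all points of $G$ with $z>0$. Since $T(0)\le T(z)<R_1(z)$ for all $z>0$, we have $T(0)=0$, so it holds at $z=0$ as well.

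Fix $z\in(0,1)$, and let $y_k=T_k(z)$ and $y_k'=T_k(y_k)$. As $y_k$ is tight in the $k$-th approximate ladder,
\[
R^k(y_k)-(n-1)y_k'=f(y_k)+s_k.
\]
Let $(y,y')$ be a limit point of $(y_k,y_k')$. Then $(z,y)$ and $(y,y')$ lie on $G$, and $y\in I$ as shown above. Hence $X(y,y')=f(y)$. By Observation \ref{obs:tight}, $y$ is tight and $(G,R)$ is $0$-balanced.

\medskip\noindent\underline{Property (L4).}
This follows from (iii) and the identity $(1-\delta_i)\Gamma_i^k=u_i(\kappa_i^k)$. \qed

\section{Proof of Theorem \ref{thm:quota}}\label{app:quota}

We measure the stock in units in which it ranges over $[0,20]$. Let $h>0$ be small. Define $\psi(t)=t(2-t)$ for $t\in[0,1]$ and $\psi(t)=1$ for $t\ge1$. Let $\delta_1=\delta_2=1/2$, $h_1=h^2$, $h_2=h$, and
\[
u_i(c)=c+h\sqrt c+6\,\psi(c/h_i).
\]
Let $f$ be the piecewise linear function through the points
\[
(0,0),\quad(1.9,\,h^3),\quad(2,\,2h^2),\quad(3.9,\,3h^2),\quad(4,\,2h),\quad(20,\,3h).
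\]
For small $h$ it is strictly increasing with slopes below $1$, so (B) holds. The utilities have the stated properties. Suppose that the game with quotas has a pure stationary equilibrium, with payoffs $V_i$.

Consider first a stock $x\le3h$. All later stocks are at most $h^3$, so all later utilities lie between $0$ and $u_i(h^3)=O(h)$. Player $i$ can catch $x/2$ and no more. Therefore $V_i(x)=6\psi(x/(2h_i))+O(h)$. It follows that a leftover $y\in[0,20]$ is worth $3b_i(y)+O(h)$ to player $i$, where $b_i(y)=\psi(f(y)/(2h_i))\in[0,1]$. By the choice of $f$,
\[
b_1(y)=\begin{cases}O(h)&y\le1.9\\ 1&y\ge2\end{cases}
\qquad\qquad
b_2(y)=\begin{cases}O(h)&y\le3.9\\ 1&y\ge4.\end{cases}
\]

Now consider the stock $x=20$. Let $g_i=10-c_i\in[0,10]$ be the unused quota of player $i$, so that $y=g_1+g_2$. If she chooses $g_i$ and then follows her equilibrium strategy, her payoff is at most
\[
16-g_i+3b_i(y)+O(h),
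\]
with equality when $g_i\le9$. Choosing $g_i=0$ guarantees $16-O(h)$. So in equilibrium $g_i\le3b_i(y)+O(h)\le3+O(h)$. We distinguish three cases by the equilibrium leftover.

\medskip\noindent\underline{Case 1:} $y\le1.9$. Player 1 gets at most $16+O(h)$. By switching to $g_1=2$ she gets $17-O(h)$.

\medskip\noindent\underline{Case 2:} $1.9<y\le3.9$. Player 2 gets at most $16+O(h)$. Also $g_2=O(h)$, so $g_1\ge1.9-O(h)$. By switching to $g_2=4-g_1$ she gets at least $16.9-O(h)$.

\medskip\noindent\underline{Case 3:} $y>3.9$. Here $g_1\ge0.9-O(h)$. If player 1 lowers $g_1$ by $1/2$, the leftover stays above $2$, and she gains $1/2-O(h)$.

\medskip
For small $h$, some player has a profitable deviation in every case, a contradiction. \qed

\end{document}
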